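\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bfK}{\mathbf K}
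\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\oh}{\frac12}
\newcommand{\st}{\mathrm s}
\newcommand{\pv}{{}^{\mathrm p}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\ICV}{\mathrm{IC}^{\mathrm{vir}}}
\newcommand{\IE}{\mathrm{IE}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\MHM}{\mathrm{MHM}}
\newcommand{\St}{\mathrm{St}}

\begin{document}
\title[Intersection cohomology of moduli of sheaves: a short proof]
{A short proof of the intersection cohomology formula
for moduli spaces of sheaves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Manschot and Mozgovoy identifies the intersection cohomology of
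moduli spaces of semistable sheaves on a surface with Donaldson-Thomas
invariants. We give a short proof of it, including its version for mixed Hodge
modules. We decompose the direct image of the constant sheaf of the moduli stack
and find the multiplicities by a divisibility argument in a polynomial ring.
The proof needs no framed moduli spaces, Hall algebras or smallness estimates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a smooth complex projective surface $S$ and an ample class $J\in H^2(S,\bR)$.
The Gieseker semistable sheaves with Chern character $\ga=(r,\ga_1,\ga_2)$, $r>0$,
form a quotient stack $\fM_\ga=[R_\ga/\GL_N]$ with a projective moduli space
$M_\ga$, which is usually singular. Manschot and Mozgovoy \cite{MM} expressed the
intersection cohomology of the spaces $M_\ga$ through the motivic invariants of
the stacks $\fM_\ga$. The purpose of this paper is to give a simpler proof of
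their formula. The hypotheses are the same as theirs:
\begin{enumerate}
\item[(A)] $J\cdot K_S<0$.
\item[(B)] $J$ is generic, that is, $J\cdot\xi\ne0$ for all nonzero
$\xi\in H^2(S,\bQ)$.
\end{enumerate}

For a variety $X$, put
$$E(X)=\sum_{i,j,n}(-1)^nh^{i,j}(H^n_c(X))u^iv^j,\qquad P(X)=E(X)|_{u=v=y}.$$
For $\fM_\ga$ these invariants are those of $R_\ga$ divided by those of $\GL_N$.
For projective $X$, let $\IP(X)=\sum_n\dim\IH^n(X)(-y)^n$. We write $p_J(\ga)$
for the reduced Hilbert polynomial and $\chi$ for the Euler form.

\begin{theorem}[{\cite[Theorem 1.1]{MM}}]\label{thm1}
Assume \textup{(A)} and \textup{(B)}, and fix a polynomial $p$. Then
$$1+\sum_{p_J(\ga)=p}(-y)^{-\dim\fM_\ga}P(\fM_\ga)z^\ga
=\Exp\left(\frac{\sum_{p_J(\ga)=p}(-y)^{-\dim M_\ga}\IP(M_\ga)z^\ga}
{y^{-1}-y}\right).$$
Here $\Exp(f)=\exp\big(\sum_{n\ge1}\frac1nf(y^n,z^n)\big)$,
$\dim\fM_\ga=-\chi(\ga,\ga)$, and the sum on the right is taken over the classes
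with $\dim M_\ga=1-\chi(\ga,\ga)$.
\end{theorem}

In \cite{MM} the equality $\dim M_\ga=1-\chi(\ga,\ga)$ is written into the
statement. We show in Proposition~\ref{dense} that it holds exactly when $M_\ga$
contains a stable sheaf, and that it holds for every nonempty $M_\ga$ with
$\chi(\ga,\ga)<0$. The remaining classes have to be left out on the right. For
example, the moduli space containing $\cO_{\bP^2}^{\oplus n}$ is a point for
every $n$, whereas the corresponding left side equals
$\Exp(z^{\ch\cO}/(y^{-1}-y))$ by Euler's identity.

The formula has a refinement that keeps track of Hodge numbers. For projective
$X$, define $\IE(X)$ in the same way as $E(X)$, with $\IH^n(X)$ in place of
$H^n_c(X)$.

\begin{theorem}[{\cite[Theorem 1.2]{MM}}]\label{thm2}
With the same hypotheses and ranges of summation, and with $\bL^\oh=-(uv)^\oh$,
$$1+\sum_{p_J(\ga)=p}\bL^{-\oh\dim\fM_\ga}E(\fM_\ga)z^\ga
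=\Exp\left(\frac{\sum_{p_J(\ga)=p}\bL^{-\oh\dim M_\ga}\IE(M_\ga)z^\ga}
{\bL^\oh-\bL^{-\oh}}\right).$$
\end{theorem}

In other words, $\bL^{-\oh\dim M_\ga}\IE(M_\ga)$ is the Donaldson-Thomas
invariant of $\ga$. Both theorems follow from the strongest form of the result,
an identity between classes of mixed Hodge modules on the moduli spaces
\cite[Theorem 3.5]{MM}. This is the statement that we prove
(Theorem~\ref{main}).

The proof in \cite{MM} uses the method of Meinhardt and Reineke \cite{MeR}, as
developed by Mozgovoy and Reineke \cite{MoR}; see also \cite{Me}. One constructs
moduli spaces of framed objects, relates them to the stack by an identity in the
motivic Hall algebra, and proves that their projections to $M_\ga$ are virtually
small, by estimating dimensions of spaces of nilpotent quiver representations. A
second method describes the direct image of the constant sheaf under
$q\colon\fM_\ga\to M_\ga$. It was introduced for quivers by Davison and Meinhardt
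\cite{DM} and extended to symmetric stacks in \cite{He,BDIKP,HK}. The proofs in
\cite{BDIKP,HK} combine a smallness bound for $q$, cohomological Hall induction,
and its compatibility with vanishing cycles. Their results are much more general
than ours, and they contain the decomposition in Proposition~\ref{mult}.

Our argument is closest to the work of Felisetti, Szenes and Trapeznikova
\cite{FST} on bundles of degree zero on a curve. They apply the decomposition
theorem to the projection from a moduli space of parabolic bundles and view the
multiplicity spaces as kernels of restriction maps. They prove that only sums of
distinct stable bundles contribute, and that there the kernel is generated by a
product of powers of differences $x_i-x_j$. To do so they find a presentation of
the cohomology rings of the singular fibres, obtain the Hilbert series of the
kernel by subtracting the contributions of the larger strata, and compute a
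refined intersection form.

We compute the analogous kernels for the map $q$ itself. The stalks of $q_*\bQ$
are rings of symmetric polynomials, so that unique factorization is available and
the geometry of the fibres is not needed. In a Luna slice, restriction to one
torus fixed point shows that the kernel vanishes for all but the expected
supports. For those, the kernel contains an Euler class, and restriction to
certain spheres shows that each of its elements is divisible by this class. This
computation, Proposition~\ref{local}, is the contribution of the paper. It gives
all supports and multiplicities at once, without induction on $\ga$. Beyond it,
the proof rests on the construction of $M_\ga$, Luna's slice theorem and the
general formalism of mixed Hodge modules.

Several ingredients are known in other settings. The purity of $q_*\bQ$ is a case
of a theorem of Kinjo \cite{Ki}; we deduce it from the purity of the stalks, which
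comes from a contraction as in \cite{KL}. The Euler class is the one appearing in
the shuffle formulas of \cite{KS,Pa}. Testing divisibility one weight at a time is
a familiar device of equivariant cohomology \cite{CS}.

Section~\ref{prelim} collects the standard facts that we use.
Section~\ref{result} contains the proof. In Section~\ref{stable} we determine
when stable sheaves are dense in $M_\ga$; this is needed only to write the answer
in terms of $M_\ga$ rather than the closure of its stable locus.

\section{Preliminaries}\label{prelim}

Cohomology has rational coefficients, functors between complexes are derived, and
neighbourhoods are taken in the analytic topology.

\subsection{Semistable sheaves}\label{sheaves}
Let $\cB$ be the abelian category of semistable sheaves with reduced Hilbert
polynomial $p$, together with the zero sheaf. Its simple objects are the stable
sheaves. Let $\Gamma$ be the monoid of Chern characters of objects of $\cB$. By
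Riemann-Roch, $p$ determines $J\cdot\ga_1/r$ and $(\ga_2-\oh K_S\cdot\ga_1)/r$.
So (B) implies that the elements of $\Gamma$ are proportional, and hence that
$\chi$ is symmetric on $\Gamma$. For $E,F\in\cB$ we have
$\Ext^2(E,F)=\Hom(F,E\otimes K_S)^*=0$, because $E\otimes K_S$ has smaller slope
than $F$ by (A). Thus, for stable $F,F'\in\cB$,
\begin{equation}\label{ext}
\dim\Ext^1(F,F')=\dim\Ext^1(F',F)=
\begin{cases}1-\chi(F,F')&F\simeq F',\\-\chi(F,F')&F\not\simeq F'.\end{cases}
\end{equation}

Recall from \cite[Chapter 4]{HL} that $R_\ga$ is an open subset of a Quot scheme
and that $M_\ga=R_\ga\git\GL_N$ parametrizes polystable sheaves. (A generic $J$
lies on no wall, so for any finite set of classes it can be replaced in this
construction by a nearby rational class \cite[\S4.C]{HL}.) As $\Ext^2$ vanishes,
$R_\ga$ is smooth, $\fM_\ga$ has pure dimension $-\chi(\ga,\ga)$, and the stable
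locus $M^\st_\ga\subset M_\ga$ is smooth of pure dimension $1-\chi(\ga,\ga)$. All
direct sum maps between moduli spaces are denoted by $\mu$. They are proper with
finite fibres, hence finite.

The \emph{type} of a point $E_1\oplus\dots\oplus E_n$ of $M_\ga$, where the $E_a$
are stable, is the list $\rho=(\al_1,\dots,\al_n)$ of the classes $\al_a=\ch E_a$,
taken up to order. There are finitely many types for each $\ga$. We order each of
them so that equal entries are adjacent, and we let $W_\rho\subset\fS_n$ be the
group of permutations that preserve the list. Put
$$M^\st_\rho=\prod_aM^\st_{\al_a},\qquad
d_\rho=\dim M^\st_\rho=\sum_a\dim\Ext^1(E_a,E_a),$$
and let $\overline M_\rho$ be the closure of $M^\st_\rho$ in $\prod_aM_{\al_a}$.
The points of type $\rho$ form the constructible set $\mu(M^\st_\rho)$. The fibre
of $\mu\colon\overline M_\rho\to M_\ga$ over such a point is a single
$W_\rho$-orbit in $M^\st_\rho$.

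\subsection{Luna slices}\label{luna}
Consider a point $x\in M_\ga$ of type $\rho$, represented by
$$E=\bigoplus_{a=1}^nE_a=\bigoplus_iF_i\otimes\bC^{n_i},$$
where the $F_i$ are distinct stable sheaves. The summands $E_a$ correspond to the
basis vectors of $\bigoplus_i\bC^{n_i}$. Put
$d_{ij}=\dim\Ext^1(F_i,F_j)=d_{ji}$ and
$$G=\Aut E=\prod_i\GL_{n_i},\qquad V=\Ext^1(E,E)=\bigoplus_{i,j}V_{ij},\qquad
V_{ij}=\Hom(\bC^{n_i},\bC^{n_j})^{\oplus d_{ij}}.$$
Let $T=(\bC^*)^n\subset G$ be the diagonal torus. The Weyl group
$W_x=\prod_i\fS_{n_i}$ is the stabilizer of $(E_1,\dots,E_n)$ in $W_\rho$. We
write $H^*(BT)=\bQ[t]=\bQ[t_1,\dots,t_n]$, with $\deg t_a=2$.

The closed orbit in $R_\ga$ over $x$ has stabilizer $G$ and normal space $V$.
Luna's slice theorem \cite{Lu}, \cite[\S4.2]{HL} therefore says that
$q\colon\fM_\ga\to M_\ga$ and $[V/G]\to V\git G$ are isomorphic over \'etale
neighbourhoods, and hence over analytic neighbourhoods, of $x$ and $0$. We fix
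such an identification and denote the quotient map by $\pi\colon V\to V\git G$.

Choose homogeneous generators $g_1,\dots,g_s$ of $\bC[V]^G$ of positive degree.
For small $\varepsilon$, the sets $U=\{|g_1|,\dots,|g_s|<\varepsilon\}$ form a
basis of neighbourhoods of $x$, and we call them \emph{standard}. The preimage
$\pi^{-1}(U)$ is star-shaped, so restriction to the origin gives
\begin{equation}\label{stalk}
H^*(q^{-1}(U))=H^*_G(\pi^{-1}(U))=H^*(BG)=\bQ[t]^{W_x}.
\end{equation}

\subsection{Mixed Hodge modules}
For a variety $Z$ of pure dimension and a polarizable variation of Hodge structure
$\cL$ on a smooth dense open subset, put $\cI_Z(\cL)=\IC_Z(\cL)[-\dim Z]$. This
complex is generically equal to $\cL$, placed in degree zero. We need the
following properties of $D^b\MHM(Y)$ \cite[\S\S4.5, 4.6]{Sa}.
\begin{enumerate}
\item[(M1)] If $X$ is smooth and $f\colon X\to Y$ is any morphism, then
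$f_*\bQ_X$ has weights $\ge0$. That is, the perverse cohomology
$\pv\cH^k(f_*\bQ_X)$ has weights $\ge k$.
\item[(M2)] A complex $\cK$ has weights $\le0$ if and only if every stalk
$\cH^k(\cK)_y$ has weights $\le k$. The ordinary truncation functors
$\tau_{\le m}$ of constructible complexes lift to $D^b\MHM(Y)$.
\item[(M3)] If $\cK$ is pure of weight $0$, then it is a finite direct sum
\begin{equation}\label{dec}
\cK\simeq\bigoplus_{Z,k}\cI_Z(\cL^k_Z)[-k],
\end{equation}
where $Z\subset Y$ is closed and irreducible and $\cL_Z^k$ has weight $k$.
\end{enumerate}
The multiplicities in \eqref{dec} have the following well-known description
(cf.\ \cite{dCM} and \cite[\S2.2]{FST}).

\begin{lemma}\label{kernel}
Let $Z\subset Y$ be closed and irreducible, and let
$j\colon Y\setminus Z\to Y$ be the inclusion. Over a dense Zariski open subset of
$Z$, the local system $\cL^k_Z$ is the kernel of
$\cH^k(\cK)\to\cH^k(j_*j^*\cK)$.
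\end{lemma}

\begin{proof}
Let $i\colon Z\to Y$ be the inclusion. The kernel is the image of
$\cH^k(i^!\cK)\to\cH^k(i^*\cK)$, and we may consider each summand
$\cF=\IC_{Z'}(\cL)$ separately. If $Z'=Z$, then $i^!\cF=i^*\cF$. If
$Z\not\subset Z'$, then $\cF$ vanishes at a general point of $Z$. If
$Z\subsetneq Z'$, then at a general point of $Z$ the complex $i^!\cF$ lies in
degrees $>-\dim Z$ and $i^*\cF$ lies in degrees $<-\dim Z$, so the image is zero.
\end{proof}

\subsection{Grothendieck groups}\label{groth}
We recall the ring in which the result of \cite{MM} is stated. Let
$\bL=[\bQ(-1)]$ and
$$\bfK(Y)=K_0(\MHM(Y))\otimes_{\bZ[\bL^{\pm1}]}
\bQ\big[\bL^{\pm\oh},(1-\bL^n)^{-1}:n\ge1\big],\qquad
\widehat\bfK(M)=\prod_{\ga\in\Gamma}\bfK(M_\ga).$$
The class of the stack is
$\chi_c[\fM_\ga\to M_\ga]=[(R_\ga\to M_\ga)_!\bQ]/[\GL_N]$.

The group $\widehat\bfK(M)$ is a $\lambda$-ring with product
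$[\cF][\cF']=[\mu_*(\cF\boxtimes\cF')]$. For a complex $\cF$, the classes
$\sigma_n[\cF]$ and $\lambda_n[\cF]$ are those of the invariant and the
anti-invariant parts of $\mu_*\cF^{\boxtimes n}$ under $\fS_n$ \cite{MSS,MS}, and
$\Exp=\sum_{n\ge0}\sigma_n$. The Adams operations are extended by
$\psi_n(-\bL^\oh)=(-\bL^\oh)^n$. Since $\sigma_n(-\xi)=(-1)^n\lambda_n(\xi)$, this
gives
\begin{equation}\label{sign}
\sigma_n(\bL^{c/2}\xi)=
\begin{cases}\bL^{nc/2}\sigma_n(\xi)&c\text{ even},\\
\bL^{nc/2}\lambda_n(\xi)&c\text{ odd}.\end{cases}
\end{equation}
Verdier duality commutes with $\boxtimes$ and with finite direct images. It thus
defines an involution $\bD$ of this $\lambda$-ring, with $\bD\bL^\oh=\bL^{-\oh}$.

The group $K_0(\MHM(Y))$ is graded by the weights of the simple objects, and it
is free over $\bZ[\bL^{\pm1}]$. By expanding each $(1-\bL^n)^{-1}$ as a geometric
series, we write an element of $\bfK(Y)$ as a formal sum of homogeneous components
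whose weights are bounded below. This expansion is injective and respects the
$\lambda$-ring operations.

\section{The main result}\label{result}

For $\al\in\Gamma\setminus\{0\}$, let $\cI_\al=\cI_Z(\bQ)$, where $Z$ is the
closure of $M^\st_\al$ in $M_\al$, and put
$$\ICV_\al=\bL^{-\oh(1-\chi(\al,\al))}[\cI_\al].$$
This class is fixed by $\bD$. By Proposition~\ref{dense}, it is the virtual
intersection complex of $M_\al$ if $\dim M_\al=1-\chi(\al,\al)$, and it is zero
otherwise.

\begin{theorem}\label{main}
Assume \textup{(A)} and \textup{(B)}. Then, in $\widehat\bfK(M)$,
$$\sum_{\ga\in\Gamma}\bL^{-\oh\dim\fM_\ga}\chi_c[\fM_\ga\to M_\ga]
=\Exp\left(\frac{\sum_{\al\ne0}\ICV_\al}{\bL^\oh-\bL^{-\oh}}\right).$$
\end{theorem}

We first compute the kernel of Lemma~\ref{kernel} in a Luna slice. Next we show
that $q_*\bQ$ is pure and read off its decomposition. The theorem is obtained by
passing to classes.

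\subsection{The local computation}
To a type $\rho=(\al_1,\dots,\al_n)$ we attach the rational function and the
graded vector space
\begin{equation}\label{euler}
e_\rho=\prod_{a<b}(t_a-t_b)^{-\chi(\al_a,\al_b)},\qquad
H_\rho=e_\rho\,\bQ[t]\subset\bQ(t).
\end{equation}
If $\al_a=\al_{a+1}=\al$, then interchanging $t_a$ and $t_{a+1}$ multiplies
$e_\rho$ by $(-1)^{\chi(\al,\al)}$. In particular $W_\rho$ acts on $H_\rho$.

\begin{proposition}\label{local}
In the notation of \S\ref{luna}, let $U$ be a standard neighbourhood of a point
$x$ of type $\rho$. Let $Z\subset U$ be a closed analytic subset contained in
$\pi(V^G)$, and put
$$Y=\pi^{-1}(U\setminus Z),\qquad
\fa=\ker\big(\bQ[t]^{W_x}=H^*(BG)\to H^*_G(Y)\big).$$
If $\dim Z<d_\rho$, then $\fa=0$. Otherwise $\fa=H_\rho^{W_x}$.
\end{proposition}

\begin{proof}
The space $V^T$ consists of the tuples of diagonal matrices in
$\bigoplus_iV_{ii}$, and $V^G$ consists of the tuples of scalar matrices. Hence
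$$\dim V^T=\sum_in_id_{ii}=d_\rho,\qquad\dim V^G=\sum_id_{ii}.$$
The map $\pi$ has finite fibres on $V^T$, because characteristic polynomials are
invariant.

Suppose that $\dim Z<d_\rho$. Then $Y$ contains a point $w\in V^T$. The
composition $H^*(BG)\to H^*_G(Y)\to H^*_T(w)$ is the inclusion
$\bQ[t]^{W_x}\subset\bQ[t]$, so $\fa=0$.

Suppose now that $\dim Z\ge d_\rho$. Then $\dim Z=\dim V^G=\dim V^T$, so that
$d_{ii}=0$ whenever $n_i>1$, and $V^G=\bigoplus_iV_{ii}$. As
$V^G\cap\pi^{-1}(U)$ is a connected manifold, we also get $Z=\pi(V^G)\cap U$.
Consider the subrepresentation $V^+=\bigoplus_{i\le j}V_{ij}$. By \eqref{ext}, the
equivariant Euler class of $V/V^+$ is
$$e=\pm\prod_{a<b,\ E_a\not\simeq E_b}(t_a-t_b)^{-\chi(\al_a,\al_b)}
\in\bQ[t]^{W_x}.$$

\emph{The class $e$ lies in $\fa$.}
A one-parameter subgroup of the centre of $G$ contracts $V^+$ to $V^G$. Therefore
$\pi(V^+)=\pi(V^G)$, and $Y$ does not meet $V^+$. The projection $Y\to V/V^+$ is
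then a nowhere vanishing invariant section of the bundle with fibre $V/V^+$, so
$e$ vanishes on $Y$.

\emph{Every element of $\fa$ is divisible by $e$.}
Take $a,b$ with $E_a\simeq F_i$ and $E_b\simeq F_j$, where $i\ne j$ and
$d=d_{ij}=d_{ji}>0$. Let $\epsilon_{ba}$ be the matrix unit that sends the $a$-th
basis vector to the $b$-th one. For $s\in\bC^d$ put
$$w(s)=\big((s_l\,\epsilon_{ba})_{l=1}^d,\ (\bar s_l\,\epsilon_{ab})_{l=1}^d\big)
\in V_{ij}\oplus V_{ji}\subset V.$$
Denote by $(A_l)$ and $(B_l)$ the components of a vector of $V$ in $V_{ij}$ and
$V_{ji}$. The invariant polynomial $\sum_l\tr(B_lA_l)$ vanishes on $V^G$, hence on
$\pi^{-1}(Z)$, and its value at $w(s)$ is $|s|^2$. So for small $\delta>0$ the
sphere $\Sigma=\{w(s):|s|=\delta\}$ lies in $Y$. An element $g$ of the compact
torus $T_c\subset T$ sends $w(s)$ to $w(g_bg_a^{-1}s)$, and the Gysin sequence
gives
$$H^*_{T_c}(\Sigma)=\bQ[t]/\big((t_a-t_b)^d\big).$$
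An element of $\fa$ restricts to zero in this ring, so it is divisible by
$(t_a-t_b)^d$. For different pairs $\{a,b\}$ these polynomials are coprime, and
their product is $\pm e$.

Since $e$ is nonzero and invariant, we have shown that $\fa=e\,\bQ[t]^{W_x}$.
Finally, if $a\ne b$ and $E_a\simeq E_b\simeq F_i$, then
$\chi(\al_a,\al_b)=1-d_{ii}=1$. Thus $e_\rho=\pm e/\Delta$, where
$\Delta=\prod_{a<b,\,E_a\simeq E_b}(t_a-t_b)$. The anti-invariant polynomials for
$W_x$ are the elements of $\Delta\,\bQ[t]^{W_x}$, whence
$H_\rho^{W_x}=e\,\bQ[t]^{W_x}$.
\end{proof}

\subsection{Decomposition of the direct image}\label{decomp}
The complex $q_*\bQ$ is unbounded, so we approximate it by the usual Borel
construction. Fix $\ga\ne0$ and an integer $m>0$. Let $\St$ be the variety of
injective linear maps $\bC^N\to\bC^{N+m}$, and put
$$X=(R_\ga\times\St)/\GL_N,\qquad f\colon X\to M_\ga,\qquad
\cK=\pv\tau_{\le m}f_*\bQ_X.$$
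Here $X$ is a smooth variety \cite{EG} and $\pv\tau$ is the perverse truncation.
The map $X\to\fM_\ga$ is a fibration with the $2m$-connected fibre $\St$. Hence
\begin{equation}\label{approx}
H^k(f^{-1}(U))=H^k(q^{-1}(U))\qquad
\text{for $k\le m$ and all open $U\subset M_\ga$.}
\end{equation}
Put $m'=m-\dim M_\ga$. The cone of $\cK\to f_*\bQ_X$ lies in perverse degrees
$>m$, hence in ordinary degrees $>m'$. So for $k\le m'$ the groups \eqref{approx}
are also equal to $H^k(U,\cK)$.

\begin{lemma}\label{pure}
For $k\le m$, the stalks of $\cH^k(f_*\bQ_X)$ are of Hodge type $(k/2,k/2)$, and
in particular vanish for odd $k$. The complex $\cK$ is pure of weight $0$.
\end{lemma}

\begin{proof}
The closed orbit over $x\in M_\ga$ gives a subvariety $\St/G\subset f^{-1}(x)$.
Restriction to it is a morphism of mixed Hodge structures
$\cH^k(f_*\bQ_X)_x\to H^k(\St/G)$. For $k\le m$ the target is $H^k(BG)$, which is
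spanned by products of Chern classes, and the map is bijective by \eqref{stalk}
and \eqref{approx}. This proves the first claim.

By (M2), the complex $\tau_{\le m}f_*\bQ_X$ has weights $\le0$. The cone of its
map to $f_*\bQ_X$ lies in ordinary degrees $>m$, hence in perverse degrees $>m$.
Therefore $\pv\cH^k(f_*\bQ_X)$ has weights $\le k$ for $k\le m$. It has weights
$\ge k$ by (M1).
\end{proof}

Thus $\cK$ has a decomposition \eqref{dec}. To describe it, regard the degree $k$
part $H^k_\rho$ of $H_\rho$ as a Hodge structure of type $(k/2,k/2)$, and put
$$\cP^k_\rho=\big(\mu_*(\cI_{\al_1}\boxtimes\dots\boxtimes\cI_{\al_n})
\otimes H^k_\rho\big)^{W_\rho}.$$
The exterior product is $\cI_{\overline M_\rho}(\bQ)$. The action of $W_\rho$ on
it extends the natural action on the constant sheaf of $M^\st_\rho$; there are no
signs, as this sheaf sits in degree zero. Finite direct images commute with
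intermediate extensions, so
\begin{equation}\label{P}
\cP^k_\rho=\bigoplus_Z\cI_Z\big((\mu_*\bQ_{M^\st_\rho}\otimes H^k_\rho)^{W_\rho}\big),
\end{equation}
where $Z$ runs over the irreducible components of $\mu(\overline M_\rho)$. These
are precisely the closed irreducible subsets of dimension $d_\rho$ whose general
point has type $\rho$.

\begin{proposition}\label{mult}
For $k\le m'$, the decomposition \eqref{dec} of $\cK$ satisfies
$$\bigoplus_Z\cI_Z(\cL^k_Z)\simeq\bigoplus_\rho\cP^k_\rho,$$
where $\rho$ runs over the types of points of $M_\ga$.
\end{proposition}

\begin{proof}
Let $Z\subset M_\ga$ be closed and irreducible. On a dense Zariski open subset of
$Z$, the type $\rho$ and the dimension of the automorphism group of the polystable
sheaf are constant. Let $x\in Z$ be general and let $U$ be a small standard
neighbourhood of $x$. Each point of $Z\cap U$ corresponds to a closed orbit in $V$
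whose stabilizer has the same dimension as $G$. As $G$ is connected, this means
that $Z\cap U\subset\pi(V^G)$.

By Lemma~\ref{kernel} and \eqref{approx}, the stalk of $\cL^k_Z$ at $x$ is the
degree $k$ part of the ideal $\fa$ of Proposition~\ref{local}. Hence $\cL^k_Z=0$
unless $Z$ is a component of $\mu(\overline M_\rho)$. If it is a component, then
$\cL^k_Z$ is generically the subsheaf of $R^kq_*\bQ|_Z$ with stalks
$(H^k_\rho)^{W_x}\subset\bQ[t]^{W_x}$.

It remains to find the monodromy. The stack of $n$-tuples of stable sheaves of
classes $\al_1,\dots,\al_n$ is a gerbe over $M^\st_\rho$, and the automorphism
group of each of its objects is canonically $T$. The cohomology of its fibres
therefore forms the constant sheaf $\bQ[t]$. Pulling back along the direct sum map
from this stack to $\fM_\ga$, which is $W_\rho$-invariant, we obtain a morphism of
sheaves
$$R^kq_*\bQ\to(\mu_*\bQ_{M^\st_\rho}\otimes\bQ[t])^{W_\rho}
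\subset(\mu_*\bQ_{M^\st_\rho}\otimes\bQ(t))^{W_\rho}.$$
The fibre of $\mu$ over $x$ is $W_\rho/W_x$. On the stalk at $x$ our morphism is
the restriction from $BG$ to $BT$, that is, the inclusion
$H^k(BG)\subset\bQ(t)^{W_x}$. So, over a dense open subset of $Z$, it maps
$\cL^k_Z$ isomorphically onto the subsheaf
$(\mu_*\bQ_{M^\st_\rho}\otimes H^k_\rho)^{W_\rho}$. Both variations are of type
$(k/2,k/2)$, the first one by Lemma~\ref{pure}, so this is an isomorphism of
variations of Hodge structure. Now apply \eqref{P}.
\end{proof}

\subsection{Generating functions}

\begin{proof}[Proof of Theorem \ref{main}]
Put $A_\ga=\bD\big(\bL^{\chi(\ga,\ga)}\chi_c[\fM_\ga\to M_\ga]\big)$ and keep the
notation of \S\ref{decomp}. The $\GL_N$-torsor $R_\ga\times\St\to X$ is Zariski
locally trivial, so
$$[f_!\bQ_X]=[\St]\cdot\chi_c[\fM_\ga\to M_\ga],\qquad
[\St]=\bL^{\dim\St}\prod_{i=m+1}^{m+N}(1-\bL^{-i}).$$
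Since $X$ is smooth of dimension $\dim\St-\chi(\ga,\ga)$, we get
$$[f_*\bQ_X]=\bD\big(\bL^{-\dim X}[f_!\bQ_X]\big)
=A_\ga\prod_{i=m+1}^{m+N}(1-\bL^i).$$
The module $\pv\cH^k(f_*\bQ_X)$ vanishes for $k<0$ and has weights $\ge k$. Hence
$A_\ga$, $[f_*\bQ_X]$ and $[\cK]$ have the same components of weight $\le m$. The
classes $[\cI_Z(\cL^k_Z)]$ and $[\cP^k_\rho]$ have weight $\ge k$, and
$\cP^k_\rho=0$ for odd $k$. By Proposition~\ref{mult}, the equality
\begin{equation}\label{A}
A_\ga=\sum_\rho\sum_k[\cP^k_\rho]
\end{equation}
therefore holds in weights $\le m'$. Neither side depends on $m$, so it holds in
all weights.

Suppose that the class $\al$ occurs $\ell_\al$ times in $\rho$. Then
$W_\rho=\prod_\al\fS_{\ell_\al}$ acts on $e_\rho$ by the character
$\prod_\al\operatorname{sgn}^{\chi(\al,\al)}$, and by the symmetry of $\chi$
$$\deg e_\rho=\sum_\al\ell_\al\,\chi(\al,\al)-\chi(\ga,\ga).$$
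So $\sum_k[\cP^k_\rho]$ is $\bL^{\oh\deg e_\rho}$ times a product over $\al$. The
factor for $\al$ is the $\ell_\al$-th symmetric power (if $\chi(\al,\al)$ is even)
or exterior power (if it is odd) of
$[\cI_\al\otimes H^*(B\bC^*)]=[\cI_\al]/(1-\bL)$. In view of \eqref{sign},
$$\bL^{\oh\chi(\ga,\ga)}\sum_k[\cP^k_\rho]
=\prod_\al\sigma_{\ell_\al}\left(\frac{\bL^{\oh\chi(\al,\al)}[\cI_\al]}{1-\bL}\right)
=\prod_\al\sigma_{\ell_\al}\left(\frac{\ICV_\al}{\bL^{-\oh}-\bL^\oh}\right).$$
As $\ga$ and $\rho$ vary, $(\ell_\al)$ runs over all finitely supported families
of nonnegative integers indexed by the classes of stable sheaves in $\cB$, the
zero family corresponding to $A_0=1$. Summing and using \eqref{A}, we find
$$\sum_{\ga\in\Gamma}\bL^{\oh\chi(\ga,\ga)}A_\ga
=\Exp\left(\frac{\sum_{\al\ne0}\ICV_\al}{\bL^{-\oh}-\bL^\oh}\right).$$
The theorem is the image of this identity under $\bD$.
\end{proof}

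\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
By the equivariant K\"unneth formula \cite{MSS}, the map that sends a complex
$\cF$ on $M_\ga$ to $[H^*_c(M_\ga,\cF)]z^\ga$ is a homomorphism of
$\lambda$-rings. By Proposition~\ref{dense}, it sends $\ICV_\al$ to
$\bL^{-\oh\dim M_\al}[\IH^*(M_\al)]z^\al$ if $\dim M_\al=1-\chi(\al,\al)$, and to
zero otherwise. Applied to Theorem~\ref{main}, it gives the formula in the
Grothendieck ring of mixed Hodge structures. Taking Hodge-Euler polynomials yields
Theorem~\ref{thm2}. Since $M_\al$ is projective, $\IH^n(M_\al)$ is pure of weight
$n$, so the substitution $u=v=y$ yields Theorem~\ref{thm1}.
\end{proof}

\begin{remark}
Once the moduli spaces are constructed, the proof of Theorem~\ref{main} uses (B)
only through the symmetry of $\chi$ on $\Gamma$ and the finiteness of the set of
types. If $J=-K_S$ is ample, the first property holds by Riemann-Roch and the
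second by boundedness. So Theorem~\ref{main}, stated with the closures of the
stable loci, is also proved for this polarization, which is the non-generic case
considered in \cite{MM}.
\end{remark}

\section{Density of stable sheaves}\label{stable}

This section does not depend on Section~\ref{result}.

\begin{proposition}\label{dense}
Assume \textup{(A)} and \textup{(B)}. For $\ga\in\Gamma\setminus\{0\}$, the
following conditions are equivalent:
\begin{enumerate}
\item $M^\st_\ga$ is nonempty;
\item $M^\st_\ga$ is dense in $M_\ga$;
\item $\dim M_\ga=1-\chi(\ga,\ga)$.
\end{enumerate}
They are satisfied whenever $\chi(\ga,\ga)<0$.
\end{proposition}

\begin{proof}
Clearly (2) implies (1) and (3). The elements of $\Gamma$ are proportional, so
$\chi(\ga,\ga')=c\,rr'$ on $\Gamma$ for some constant $c$.

Let $c<0$. The stack of exact sequences $0\to E'\to E\to E''\to0$ in $\cB$, where
$E'$ and $E''$ have nonzero classes $\ga'$ and $\ga''$ with sum $\ga$, has
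dimension
$$-\chi(\ga',\ga')-\chi(\ga'',\ga'')-\chi(\ga'',\ga')
=\dim\fM_\ga+\chi(\ga',\ga'')<\dim\fM_\ga.$$
These finitely many stacks map representably to $\fM_\ga$, and their images cover
the strictly semistable locus. As $\fM_\ga$ has pure dimension, (2) holds.

Let $c\ge0$. We claim that all stable sheaves in $\cB$ have the same class $\al$.
Granting this, we have $\ga=n\al$. If $n=1$, then $M_\ga=M^\st_\ga$ and all three
conditions hold. If $n>1$, then $M^\st_\ga$ is empty and $M_\ga=\mu(M_\al^n)$ has
dimension $n(1-\chi(\al,\al))>1-\chi(\ga,\ga)$, so all three fail.

For $c>0$ the claim is immediate: there is a nonzero map between any two stable
sheaves in $\cB$, so they are isomorphic. For $c=0$ we adapt an argument of Mukai
(cf.\ \cite[\S6.1]{HL}). Let $\al$ be the nonzero element of $\Gamma$ of least
rank, and let $C$ be a connected component of $M_\al=M^\st_\al$. It is a smooth
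projective curve, so by Tsen's theorem there is a universal sheaf $\cE$ on
$C\times S$. Let $F\in\cB$ be stable. Since $\Ext^2$ and $\chi$ vanish on $\cB$,
the complex $\mathrm{pr}_{C*}R\mathcal Hom(\mathrm{pr}_S^*F,\cE)$ is represented
by a map $\phi\colon Q^0\to Q^1$ between vector bundles of equal rank. The zeros
of $\det\phi$ are the points $x\in C$ with $\Hom(F,\cE_x)\ne0$, that is, with
$\cE_x\simeq F$. Hence $\deg Q^1-\deg Q^0$ is positive if $F$ belongs to $C$, and
zero otherwise. By Grothendieck-Riemann-Roch this number is linear in $\ch F$, so
it is a fixed multiple of the rank of $F$. It is therefore always positive, and
every stable sheaf in $\cB$ belongs to $C$.
\end{proof}

\end{document}
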